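\documentclass[]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}

\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\cbdo}{\hfill$\Box$}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nto}{\nrightarrow}
\newcommand{\cs}{c_{\rm sc}}

\begin{document}

\title{An exact solution to the Benhocine--Wojda completion problem for large digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a digraph completable if it is a spanning subdigraph of a
self-complementary digraph, and let $\cs(n)$ be the largest $q$ such that
every digraph with $n$ vertices and at most $q$ arcs is completable.
The problem of finding this threshold goes back to a 1985 paper of
Benhocine and Wojda, and Wo\'zniak conjectured that $2n-4$ arcs always
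allow a completion. We prove that, for all sufficiently large $n$,
\[
 \cs(n)=\begin{cases}2n-4,&\text{if $n$ is odd},\\
 2n-5,&\text{if $n$ is even}.\end{cases}
\]
Thus the conjecture is true for large odd orders. We show that it is false
for every even $n\geq6$. We also prove that every digraph of large order
$n$ with at most $2n-4$ arcs embeds in its complement. This is best
possible, and replaces the bound $2n-o(n)$ of G\"orlich and \.Zak.
\end{abstract}

\section{Introduction}

Our digraphs have no loops or parallel arcs, but opposite arcs are allowed.
We write $x\to y$ if $xy$ is an arc, and $x\lr y$ if $x$ and $y$ form a
\emph{digon}, that is, if $x\to y$ and $y\to x$. The out- and
in-neighbourhoods of $x$ are $N^+(x)$ and $N^-(x)$, and their sizes are
$d^+(x)$ and $d^-(x)$. We put $N(x)=N^+(x)\cup N^-(x)$, and the degree of
$x$ is $d(x)=d^+(x)+d^-(x)$. Adjacency, components and independent sets
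refer to the underlying graph. The \emph{converse} of a digraph is obtained
by reversing all its arcs.

A permutation of $V(D)$ is a \emph{packing} of the digraph $D$ if it maps no
arc to an arc. So $D$ has a packing exactly when it embeds in its
complement, and then we call $D$ \emph{packable}. We call $D$
\emph{completable} if it is a spanning subdigraph of a digraph which is
isomorphic to its own complement. Let
\begin{align*}
 f(n)&:=\max\{q:\text{all digraphs of order $n$ and size at most $q$ are packable}\},\\
 \cs(n)&:=\max\{q:\text{all digraphs of order $n$ and size at most $q$ are completable}\}.
\end{align*}
A completable digraph is packable, and so
\begin{equation}\label{relation}
 \cs(n)\leq f(n).
\end{equation}

In 1985, Benhocine and Wojda~\cite{BW} conjectured that every digraph of
order $n$ and size at most $2n-3$ is completable, apart from one digraph of
each even order and its converse. Further exceptions of size $2n-3$ exist,
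and Wo\'zniak~\cite[Conjecture~5.25]{W} proposed that
\begin{equation}\label{conjecture}
 \cs(n)\geq2n-4.
\end{equation}
Replacing edges by digons, one sees that~\eqref{conjecture} would
strengthen the classical theorem that graphs with $n$ vertices and at most
$n-2$ edges embed in their complements~\cite{BE,BS,SS}.

Most of the progress concerns the weaker property of being packable. Wojda
and Zio{\l}o~\cite{WZ} showed that $3(n-2)/2$ arcs allow a packing.
G\"orlich, Pil\'sniak, Wo\'zniak and Zio{\l}o~\cite{GPWZ} raised this to
$7n/4-81$, and G\"orlich and \.Zak~\cite{GZ} proved that $f(n)=2n-o(n)$.
These results give no lower bound on $\cs(n)$, since a packing which comes
from a completion has a restricted cycle structure, and all its odd powers
are packings too. For completions, Zhang and Wei showed that $n+1$ arcs are
allowed, with some exceptions of order four (see~\cite{DDSWY}). Recently,
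Dai, Deng, Shi, Wu and Yang~\cite{DDSWY}, whose notation $\cs$ we use,
settled the case $n=6$.

We determine both thresholds for all large orders.
\begin{thm}\label{main}
For every sufficiently large $n$,
\[
 f(n)=2n-4
 \qquad\text{and}\qquad
 \cs(n)=\begin{cases}2n-4,&\text{if $n$ is odd},\\
 2n-5,&\text{if $n$ is even}.\end{cases}
\]
Moreover, $\cs(n)\leq2n-5$ for every even $n\geq6$.
\end{thm}
This decides~\eqref{conjecture} for all but finitely many $n$. We do not
treat small odd orders. The upper bounds come from the two examples in
Proposition~\ref{examples}. For the lower bounds we construct a packing
whose fourth power is the identity and which has very few fixed points.

\section{Preliminaries}

\begin{thm}[\cite{Dirac}]\label{dirac}
A graph of order $m\geq3$ with minimum degree at least $m/2$ has a Hamilton
cycle.
\end{thm}

The next statement is a special case of the usual description of
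self-complementing permutations.
\begin{pro}\label{criterion}
If $D$ has a packing $\sigma$ with $\sigma^4={\rm id}$ and with at most one
fixed point, then $D$ is completable.
\end{pro}
\prf
Every orbit of $\sigma$ on ordered pairs of distinct vertices has length two
or four. Split it into its two alternating halves. Two pairs from different
halves are consecutive in the orbit, so one half contains all the arcs of
$D$ in this orbit. The union of such halves contains $D$, and $\sigma$ maps
it onto its complement.
\cbdo

\medskip
Non-packable digraphs of size $2n-3$ are known (see~\cite{WZ,GZ}). We
include one for completeness.
\begin{pro}\label{examples}
We have $f(n)\leq2n-4$ for $n\geq4$, and $\cs(n)\leq2n-5$ for even $n\geq6$.
\end{pro}
\prf
Join a vertex $u$ by digons to $n-3$ vertices, and add two vertices $a,b$
with the arcs $au,ub,ab$. This digraph has $2n-3$ arcs. A packing $\sigma$
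would satisfy $N^+(\sigma(u))\subseteq\{\sigma(a)\}$ and
$N^-(\sigma(u))\subseteq\{\sigma(b)\}$. This is impossible, because
$d^+(a)=d^-(b)=2$ and every other vertex lies in a digon.

Now let $n\geq6$ be even. Let $D$ have two components: a vertex $u$ joined
by digons to $n-5$ vertices, and a tournament on a $4$-set $Q$ in which one
vertex dominates a directed triangle. Then $D$ has $2n-4$ arcs. Suppose that
$\sigma$ maps a digraph on $V(D)$ containing $D$ onto its complement. Then
so does every odd power of $\sigma$, and hence no odd power fixes two
vertices. As $n$ is even, all cycles of $\sigma$ are even.

Let $\tau$ be an odd power of $\sigma$. Since $\tau$ is a packing of $D$,
at least one of $\tau^{-1}(u)$ and $\tau(u)$ lies in $Q$, and
\begin{equation}\label{invariant}
 \text{if }\tau^{-1}(u)\in Q,\text{ then }\tau(Q)\subseteq Q\cup\{u\}.
\end{equation}
Replacing $\sigma$ by its inverse if necessary, assume that
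$y:=\sigma^{-1}(u)\in Q$. The set $Q\cup\{u\}$ has odd size, so it is not
invariant, and thus $\sigma(u)\notin Q$. By~\eqref{invariant}, $Q$ consists
of $\sigma^{-1}(u),\ldots,\sigma^{-j}(u)$ and of whole cycles of $\sigma$,
where $j\in\{2,4\}$.

If $j=4$, then $\tau=\sigma^3$ violates~\eqref{invariant}, as it maps
$\sigma^{-2}(u)$ to $\sigma(u)$. If $j=2$, then $Q=\{a,y,b,c\}$, where
$\sigma(a)=y$ and $\sigma$ transposes $b$ and $c$. For $x\in\{b,c\}$ we have
$a\to x$ if and only if $\sigma(x)\to y$. Hence each of the pairs $\{a,y\}$
and $\{b,c\}$ sends two arcs to the other. But the pair containing the
dominating vertex sends three.
\cbdo

\begin{pro}\label{four}
Let $\sigma$ be a permutation of $W\subseteq V(D)$ consisting of $4$-cycles
$(x_0\ x_1\ x_2\ x_3)$, and say that $x_i$ has position $i$. If all
neighbours of vertices in position $1$ have position $0$, and all neighbours
of vertices in position $3$ have position $2$, then $\sigma$ is a packing of
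$D[W]$.
\end{pro}
\prf
An arc of $D[W]$ joins two even positions, or positions $0,1$, or positions
$2,3$. Its image joins two odd positions, or positions $1,2$, or positions
$3,0$.
\cbdo

\medskip
We next extend a packing from a subdigraph to the whole digraph. Let
$\sigma$ be a packing of $D[W]$, and let $U=V(D)\setminus W$. Vertices
$x,y\in U$ are \emph{compatible} if there are no $w\in W$ and
$w'\in\{\sigma(w),\sigma^{-1}(w)\}$ such that
\[
 (w\to x\text{ and }w'\to y)\qquad\text{or}\qquad(x\to w\text{ and }y\to w').
\]
A vertex of $U$ is \emph{neutral} if it is compatible with every vertex of
$U$, itself included. The last step of the following proof adapts to
involutions the known method of finishing a packing on an independent set by
a matching theorem; see~\cite[Lemma~3]{Z} and the references there.

\begin{lem}\label{extension}
For every $\gamma\in(0,1)$ there is $\delta>0$ such that the following holds
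for large $n$. Let $D$ have order $n$ and size at most $2n$, let $\sigma$ be
a packing of $D[W]$, and put $U=V(D)\setminus W$ and $G=D[U]$. Call a vertex
of $G$ \emph{big} if its degree in $G$ is at least $\delta n$. Suppose that
\begin{enumerate}
\item $U=A_0\cup A_1\cup A_2\cup H$, where the vertices of $A_0$ are
neutral, any two vertices of the same $A_i$ are compatible, and
$|H|\leq|A_0|/10$;
\item there is $P\subseteq A_0$ with $|P|\geq\gamma n$ such that no big
vertex sends an arc to $P$;
\item for every big $g$, every $p\in P$ and every non-big neighbour $x$ of
$p$ in $G$, there are at least $\gamma n$ neutral vertices $y$ such that
$g\nto y$ if $p\to x$, and $y\nto g$ if $x\to p$.
\end{enumerate}
Then $\sigma$ extends to a packing of $D$ by an involution of $U$ with at
most one fixed point.
\end{lem}
\prf
Put
\[
 K=\lceil40/\gamma\rceil,\qquad \lambda=\frac{\gamma}{50K},\qquad
 \delta=\frac{\gamma\lambda}{100K}.
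\]
Degrees and neighbourhoods are taken in $G$. Call a vertex \emph{small} if
its degree is at most $K$. At most $\gamma n/10$ vertices are not small.

We build an involution $\tau$ on a growing set $M$ of \emph{matched}
vertices. Say that $y$ is \emph{blocked for $x$ through} $w\in M$ if
\[
 (w\to x\text{ and }\tau(w)\to y)\qquad\text{or}\qquad
 (x\to w\text{ and }y\to\tau(w)).
\]
Say that $y$ is \emph{blocked for} $x$ if this holds for some $w\in M$, or
if $x\lr y$. This relation is symmetric. If two unmatched vertices are
compatible and not blocked for each other, then adding their transposition
to $\sigma\cup\tau$ again gives a packing of the subdigraph induced by its
domain. The \emph{load} of $x$ is
\[
 \ell(x):=\sum_{w\in M\cap N(x)}d(\tau(w)).
\]

If $|U|$ is odd, we begin by making a small vertex of $P$ a fixed point.
In Steps~1 and~2, each new pair consists of a prescribed vertex and its
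\emph{partner}. A partner must be neutral. It must also be small, and have
no non-big neighbour whose current load is at least $\lambda n$. During these
steps
\[
 \sum_x\ell(x)\leq\sum_{w\in M}d(w)d(\tau(w))\leq8Kn,
\]
so the last two requirements exclude at most
$\gamma n/10+8K\delta n/\lambda\leq\gamma n/5$ vertices.

\medskip
\noindent\emph{Step 1.}
Give every big vertex $g$ a partner in $P$. By condition~2, no vertex of $P$
forms a digon with $g$ or is blocked for $g$ through an earlier partner. Only
$O(1)$ vertices are blocked through the other matched vertices. Hence a
partner is available.

\medskip
\noindent\emph{Step 2.}
One at a time, give a partner to every unmatched vertex $x$ which has degree
at least $n^{1/3}$ or is adjacent to a partner from Step~1. Throughout this
step $|M|=O(n^{2/3})$. Thus $o(n)$ vertices are blocked for $x$ through
non-partners, and at most $\delta n$ form a digon with $x$.

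Suppose that $x$ is adjacent to some partners, and let $p$ be the one chosen
last. When $p$ was chosen, the load of $x$ was less than $\lambda n$. So
fewer than $\lambda n$ vertices are blocked through the earlier partners. If
$p$ was chosen in Step~2, then at most $\delta n$ vertices are blocked
through $p$. If it was chosen in Step~1, then condition~3 provides
$\gamma n$ neutral vertices which are not blocked through $p$. In every case
a partner for $x$ is available.

\medskip
\noindent\emph{Step 3.}
Now every unmatched vertex has degree less than $n^{1/3}$ and is not adjacent
to a partner from Step~1. Further pairs increase its load by at most
$n^{2/3}$. By the estimates in Step~2, at most $2\lambda n$ vertices are
blocked for it at any later time.

The set $A_0$ contains at least $0.8\gamma n$ unmatched small vertices.
Reserve among them an independent set $R$ of size $\lceil11\lambda n\rceil$.
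Match the unmatched vertices of $H\setminus A_0$ greedily with vertices of
$A_0\setminus R$. Then, for $i=0,1,2$, form pairs inside $A_i\setminus R$
until at most $2\lambda n+1$ of its vertices are unmatched. Match the
remaining vertices outside $R$ greedily with vertices of $R$.

The unmatched set $R'\subseteq R$ has even size, and $|R'|\geq5\lambda n-3$.
By Theorem~\ref{dirac}, it splits into pairs of vertices which are not
blocked for each other. Since $R'$ is independent and its vertices are
neutral, all these pairs can be added at once.
\cbdo

\medskip
The last two lemmas deal with vertices of almost full degree. For a digraph
$D$ of order $n$ and size at most $2n-4$, define $s\geq2$ by
\[
 |E(D)|=2n-2-s.
\]
A permutation $\sigma$ of $W\subseteq V(D)$ is \emph{admissible} if it is a
packing of $D[W]$, satisfies $\sigma^4={\rm id}$, and has at most one fixed
point when $s=2$ and none when $s\geq3$. To \emph{pair} a set means to split
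it into transpositions, with one vertex left over if its size is odd. As
in~\cite[Lemma~6]{Z}, a vertex of large degree will often be exchanged with a
vertex of a tree component of the remaining digraph.

\begin{lem}\label{one}
Let $D$ have order $n$ and size at most $2n-4$, and let $u\in V(D)$. Call a
vertex \emph{ordinary} if its only arcs form a digon with $u$, and suppose
that there are at least five such vertices. Then there is an admissible
permutation $\sigma$ of a set $W\ni u$ with at most five ordinary vertices,
such that $\sigma(u)$ and $\sigma^{-1}(u)$ have no neighbour outside $W$.
\end{lem}
\prf
Degrees and neighbourhoods are taken in $D'=D-u$. Put
\[
 O=\{x\neq u:u\nto x\},\qquad I=\{x\neq u:x\nto u\},\qquad Q=O\cap I,
\]
and let $w(x)$ be the number of the sets $O,I$ containing $x$. Then
\begin{equation}\label{surplus}
 \sum_{x\neq u}w(x)-|E(D')|=s.
\end{equation}
We use two constructions.

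\smallskip
\noindent(A) Let $w(z)\geq1$ and $N(z)\subseteq Y\subseteq V(D')\setminus\{z\}$.
Let $\tau$ be an admissible involution of $Y$ with $\tau(N^+(z))\subseteq O$
and $\tau(N^-(z))\subseteq I$. Take $\sigma=(u\ z)\tau$.

\smallskip
\noindent(B) Let $y\in Q$ and $N(y)=\{a,b_1,\ldots,b_k\}$, where
$0\leq k\leq2$. Let $q_1,\ldots,q_k$ be distinct vertices of
$Q\setminus(N(y)\cup\{y\})$ such that the map $b_i\mapsto q_i$ sends no arc
to an arc. With distinct ordinary vertices $t,t_i,t_i'$, take
\[
 \sigma=(a\ y\ u\ t)\prod_{i=1}^k(b_i\ q_i\ t_i\ t_i').
\]
To check (B), note that an arc at $u$ or at $q_i$ avoids $y$. Its image
therefore contains an ordinary vertex and avoids $u$. An arc at $y$ is mapped
to a pair joining $u$ to $Q$, and an arc joining $a,b_i$ is mapped to a pair
joining $y,q_i$. None of these pairs is an arc.

\smallskip
By (A), we may assume that no vertex with $w(z)\geq1$ is isolated. By (B), we
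may assume that every vertex of $Q$ has at least two neighbours.

\medskip
\noindent\emph{Case 1. Some $z$ has $w(z)=d(z)=1$.}
Passing to the converse if necessary, let $z\to a$. If some
$o\in O\setminus\{z,a\}$ forms no digon with $a$, use (A) with
$\tau=(a\ o)$. If $a\in O$ and $s=2$, use (A) with $a$ fixed. So assume that
$a\lr o$ for all $o\in O\setminus\{z,a\}$, and that $w(a)\leq s-1$.

The component $C$ of $a$ contains $O$. In a breadth-first search tree of $C$
rooted at $a$, every $x\neq a$ is joined to its parent by at least $w(x)$
arcs. Hence $C$ contributes at most $w(a)$ to~\eqref{surplus}. Any other
component contributes at most one, with equality only for an oriented tree
with all vertices in $I$. So there are at least $s-w(a)\geq1$ such trees.

Let $z'$ be a sink of one of them, say $T$. Apply (A) to $z'$, pairing the
independent set $N^-(z')\subseteq I$. If a vertex is left over and $s=2$, fix
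it. If $s\geq3$, then $a\in I$ or there is a second tree, and we transpose
the leftover vertex with a vertex of $I\setminus V(T)$.

\medskip
In the remaining cases we write~\eqref{surplus} as
\begin{equation}\label{terms}
 \sum_{x\neq u}\bigl(2w(x)-d(x)\bigr)=2s\geq4,
\end{equation}
and we may assume that only vertices of $Q$ give positive terms.

\medskip
\noindent\emph{Case 2. Some $y\in Q$ has exactly two neighbours $a,b$.}
By (B), we may assume that $Q\subseteq\{y,a,b\}$. Suppose that
$Q=\{y,a,b\}$. We can apply (A) to $y$ with $\tau=(a\ b)$, unless $a\lr b$.
In that case~\eqref{terms} gives $d(y)=2$ and $d(a)=d(b)=3$, and we apply (A)
to $a$ with $\tau=(y\ b)$.

Otherwise, by~\eqref{terms}, we may assume that $Q=\{y,b\}$, $s=2$, $w(a)=1$
and $d(y)=d(a)=d(b)=2$. If $a$ and $b$ are adjacent, apply (A) to $a$ with
$\tau=(y\ b)$. If not, take $(a\ y\ u\ t)$ with $t$ ordinary, and fix $b$.
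This is checked in the same way as (B).

\medskip
\noindent\emph{Case 3. Every vertex of $Q$ has at least three neighbours.}
Let $Q_3=\{x\in Q:d(x)=3\}$. These vertices lie in no digon, and they give
the only positive terms of~\eqref{terms}, each equal to one. Choose
$y\in Q_3$, and put $Q'=Q_3\setminus(N(y)\cup\{y\})$.

If all three pairs in $N(y)$ are digons, then the vertices of $N(y)$ give
negative terms, and so $|Q'|\geq6$. Two vertices of $Q'$ are then
non-adjacent, and (B) applies. If some pair $b_1,b_2$ in $N(y)$ is not a
digon and $|Q'|\geq2$, then (B) applies to any two vertices of $Q'$, taken in
a suitable order.

We are left with $|Q'|\leq1$. Then $s=2$ and $N(y)=\{a,b,c\}$ with
$b,c\in Q_3$, so $N(y)$ spans no digon. Suppose that $a\in Q$. Some vertex of
$N(y)$ neither dominates both others nor is dominated by both. Apply (A) to
$y$, fixing this vertex and transposing the other two. Finally, if
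$a\notin Q$, then~\eqref{terms} gives $Q'=\{q\}$, $w(a)=1$ and $d(a)=2$. If
$a$ is adjacent to one of $b,c$, say to $b$, apply (A) to $a$ with
$\tau=(y\ b)$. Otherwise apply (A) to $y$ with $\tau=(a\ q)(b\ c)$.
\cbdo

\begin{lem}\label{two}
Let $D$ have order $n$ and size at most $2n-4$, and let $u,v$ be distinct
vertices. Call a vertex $x$ \emph{ordinary} if its only arcs are $ux$ and
$xv$, and suppose that there are at least three such vertices. Then there is
an admissible permutation $\sigma$ of a set $W\supseteq\{u,v\}$ with at most
three ordinary vertices, which moves $u$ and $v$ and satisfies
\[
 N^+(\sigma^{\pm1}(u))\subseteq W,\qquad N^-(\sigma^{\pm1}(v))\subseteq W.
\]
\end{lem}
\prf
Call such a permutation a \emph{solution}, and suppose that there is none.
Let $t_0,t_1,t_2$ be ordinary vertices. Put $X=V(D)\setminus\{u,v\}$ and
\[
 O=\{x\in X:u\nto x\},\qquad I=\{x\in X:x\nto v\}.
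\]
Every statement below has a \emph{dual}, obtained by reversing all arcs and
exchanging $u$ with $v$ and $O$ with $I$. Call $x\in X$ \emph{light} if
$d^+(x)=1$.

Let $t\in I$. Consider an admissible involution containing $(u\ t)$, whose
domain contains $N^+(t)$ and avoids $v$ and the ordinary vertices. Adding
$(v\ t_0)$ turns it into a solution, because the two arcs at $t_0$ are mapped
to the non-arcs $tv$ and $vt_0$. Applying this to $(u\ t)$, to
$(u\ t)(a\ o)$, and to $(u\ t)$ with $a$ fixed, we obtain the first two of
the following facts.
\begin{enumerate}
\item[(F1)] No vertex of $X$ is a sink, and no $x\in O$ has $N^+(x)=\{u\}$.
\item[(F2)] Let $t,a\in X$ and $N^+(t)=\{a\}$. Then every
$o\in O\setminus\{t,a\}$ satisfies
\[
 a\lr o,\quad\text{or}\quad(a\to t\text{ and }o\to u),\quad\text{or}\quad
 (a\to u\text{ and }o\to t).
\]
If $s=2$ and $a\in O$, then $a\to t$ and $a\to u$.
\item[(F3)] For each $a\in X$ there is at most one vertex of $X$ whose only
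arcs form a digon with $a$.
\end{enumerate}
For (F3), two such vertices $p,p'$ would give the solution
$(a\ p\ u\ t_0)(t_1\ p'\ v\ t_2)$, by Proposition~\ref{four}. We shall also
use the following construction.

\smallskip
\noindent(S) Suppose that $u,v$ form no digon. Let $\tau$ be an admissible
involution of a set of non-ordinary vertices of $X$ which maps
$N^-(u)\cap X$ into $I$ and $N^+(v)\cap X$ into $O$. Then $(u\ v)\tau$ is a
solution.

\smallskip
Put
\[
 B=\{x\in X:N^+(x)=\{u\}\},\qquad B'=\{x\in X:N^-(x)=\{v\}\}.
\]
By (F1) and its dual, $B\subseteq I\setminus O$ and
$B'\subseteq O\setminus I$.

Define a bipartite graph $\Gamma$ with two vertices $x^+,x^-$ for each
$x\in V(D)$. It has an edge $x^+y^-$ for every arc $xy$, except for the arcs
from $u$ to $X$ and from $X$ to $v$. \emph{Mark} $x^+$ for $x\in I$ and $x^-$
for $x\in O$. The degrees of these vertices are $d^+(x)$ and $d^-(x)$,
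respectively, so no marked vertex is isolated. Moreover,
\begin{equation}\label{gamma}
 |E(\Gamma)|=|O|+|I|+2-s.
\end{equation}
For $a\in O$, a \emph{leaf of} $a$ is a vertex $t\in X$ with $N^+(t)=\{a\}$.

\medskip
\noindent\emph{Case 1. $s=2$.}
Let $C\subseteq O$ be the set of vertices which have a leaf, and let
$C'\subseteq I$ be the dual set. By (F2), every $a\in C$ sends arcs to $u$
and to all its leaves.

Place a token on each end of each edge of $\Gamma$. By~\eqref{gamma}, there
are exactly twice as many tokens as marked vertices. A marked vertex of
degree at least two takes two of the tokens placed at it. A marked vertex of
degree one takes its own token, and also the other token of its edge if its
neighbour is unmarked. The vertices which still lack a token are the $t^+$
with $t$ a leaf, and their duals.

Let $a\in C$ have $k$ leaves. The token at $u^-$ on the edge $a^+u^-$ has not
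been taken. If $a^+$ is marked, at least $k-1$ tokens remain at $a^+$. If it
is unmarked, at least $k$ remain, by (F3). So these tokens suffice for the
leaves of $a$. The dual argument uses tokens at $v^+$ and at $b^-$ with
$b\in C'$, so no token is used twice. Since no token can be left over, we
obtain the following statements, together with the dual of the first.
\begin{enumerate}
\item[(i)] Every $a\in C$ lies in $I$, and $N^+(a)$ consists of $u$ and the
leaves of $a$.
\item[(ii)] If an edge of $\Gamma$ has an unmarked end, then its other end is
marked and has degree one, unless the edge is $a^+u^-$ with $a\in C$ or
$v^+b^-$ with $b\in C'$.
\end{enumerate}
In particular, all leaves lie in $O$, the vertices $u,v$ are non-adjacent,
and
\[
 N^-(u)=B\cup C,\qquad N^+(v)=B'\cup C'.
\]

Suppose that $a\in C$, and let $t$ be a leaf of $a$. By (F2), every vertex of
$O\setminus\{t,a\}$ sends an arc to $a$, $u$ or $t$. A leaf of another vertex
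of $C$ does not. By (ii), neither does a vertex of $B'$. Hence $C=\{a\}$ and
$B'=\emptyset$. If $C'=\emptyset$, apply (S), pairing the independent set
$B\cup\{a\}$ and fixing a leftover vertex. Otherwise, by duality, $C'=\{b\}$
and $B=\emptyset$. Apply (S), fixing $a$ if $a=b$ and taking $\tau=(a\ b)$ if
not. This fails only when $a\lr b$. But then (i) and its dual give
\[
 N^+(b)=\{a\},\quad N^-(a)=\{b\},\quad N^+(a)=\{u,b\},\quad N^-(b)=\{v,a\},
\]
and $(u\ a)(v\ b)$ is a solution.

Thus $C=\emptyset$, and dually $C'=\emptyset$. By (ii), $B\cup B'$ is
independent. Unless both $|B|$ and $|B'|$ are odd, we apply (S), pairing $B$
and $B'$ separately and fixing a leftover vertex. So let both be odd, and
choose $p\in B$ and $q\in B'$. If $p$ has an in-neighbour $x\neq u$, then
$x\in I$ and $N^+(x)=\{p\}$ by (ii). We then apply (S) with the transposition
$(p\ x)$, pairing $B\setminus\{p\}$ and $B'\setminus\{q\}$ and fixing $q$.
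Hence the only arcs at $p$ form a digon with $u$. Dually, the only arcs at
$q$ form a digon with $v$. By Proposition~\ref{four}, $(u\ p\ v\ q)$ is a
solution, a contradiction.

\medskip
\noindent\emph{Case 2. $s\geq3$.}
By~\eqref{gamma}, some component of $\Gamma$ is a tree with all vertices
marked. It has an edge. By duality, we may assume that the second vertex of a
longest path in it is $a^-$, where $a\in O$. Then $M:=N^-(a)$ is contained in
$I$, it contains a leaf $t$ of $a$, and all but at most one of its vertices
are leaves of $a$.

We claim that $D$ has an arc
\[
 e\in\{uv,vu\}\cup\{vy:y\in M\}.
\]
Suppose not. If $|M|$ is even, take $(v\ a)(u\ t_0)$ and pair $M$. If $|M|$
is odd, take $(v\ a)(u\ t)$ and pair $M\setminus\{t\}$. Every transposition
meeting $M$ contains a leaf of $a$, whose only outgoing arc is mapped to a
non-arc ending at $v$. Also, $v$ sends no arc into the domain, and in the
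even case $t_0v$ is mapped to the non-arc $ua$. So we have a solution, and
the claim follows.

Put $\xi=\sum_{x\in X}(d^+(x)-1)$. Its terms are non-negative by (F1), and
counting arcs by their tails gives
\[
 \xi+d^+(v)+\mathbf 1_{\{u\to v\}}=|O|+2-s.
\]
Hence
\begin{equation}\label{xi}
 \xi\leq|O|-2,
\end{equation}
and in case of equality $e$ is the only arc which leaves $v$ or goes from $u$
to $v$. We also note the following.
\begin{enumerate}
\item[(F4)] If $t\in O$, and a light vertex $x\notin\{a,t\}$ has its
out-neighbour $y$ in $X$, then $y\in\{a,t\}$ and $a\to t$.
\end{enumerate}
Indeed, apply (F2) to the arc $xy$, with $o=a$ if $y=t$ and with $o=t$
otherwise.

Let $L=\{o\in O:a\lr o\}$ and $R=O\setminus(L\cup\{a,t\})$. We show that no
vertex of $R$ is light. Let $o\in R$ be light. By (F1) and (F2), $o\to t$ and
$a\to u$. Applying (F2) to the arc $ot$ gives $a\to t$ and
$O\subseteq\{a,t,o\}$. By~\eqref{xi}, we have $t\in O$ and $N^+(a)=\{t,u\}$,
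and all other vertices of $X$ are light. By the dual of (F1), $o$ has an
in-neighbour in $X$. This contradicts (F4).

Next suppose that $t\in O\setminus L$, so that $a\nto t$. By (F4), no vertex
of $L$ is light. As $|L\cup R|=|O|-2$, it follows from~\eqref{xi} that the
vertices of $L\cup R$ have out-degree two and all others in $X$ are light.
Then $a\nto u$ by (F1), and so $R=\emptyset$ by (F2). By the dual of (F1),
$t$ has an in-neighbour $x\in X$, and $x\in L$ by (F4). Thus $N^+(x)=\{a,t\}$
and $N^+(a)=\{x\}$. Now (F2) fails for the arc $ax$ and $o=t$.

Consequently $|O|=1+|L|+|R|$, while $\xi\geq|R|+d^+(a)-1\geq|R|+|L|-1$. So
equality holds in~\eqref{xi}. It follows that $N^+(a)=L\neq\emptyset$, that
the vertices of $R$ have out-degree two, and that all vertices of
$X\setminus(R\cup\{a\})$ are light. In particular, $a\in I$ and $a\nto u$.

Suppose that $R\neq\emptyset$. By (F2), every vertex of $R$ sends an arc to
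$u$, and $a\to t$, so $t\in L\subseteq O$. An out-neighbour of $v$ in $X$
lies in $M\subseteq I$. Hence, by the dual of (F1), every vertex of $R$ has
an in-neighbour in $X$. By (F4), all such in-neighbours lie in $R$. Thus $R$
spans disjoint directed cycles covering $R$, and it is disjoint from $M$. Any
$o\in R$ therefore has $N^-(o)=\{b\}$ for some $b\in R$, and $v\nto b$. One
of $a,t$ is not an out-neighbour of $v$, and this vertex of $I$ violates the
dual of (F2) for the arc $bo$.

So $R=\emptyset$ and $N^-(u)\cap X=B$. Pair $B$, and transpose a leftover
vertex with $a$. If $e$ joins $u$ and $v$, then (S) applies. Let $e=vy$ with
$y\in M$. If there is $o\in L\setminus\{y\}$, then (S) applies after adding
$(y\ o)$, because $N^+(y)=N^+(o)=\{a\}$. Finally, let $L=\{y\}$. Then all
vertices of $M'=N^-(y)\setminus\{v\}$ are light, and $a\in M'$. If $|M'|$ is
even, take $(v\ y)(u\ t_0)$ and pair $M'$. Otherwise take $(v\ y)(u\ a)$ and
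pair $M'\setminus\{a\}$. In both cases we obtain a solution, which is the
final contradiction.
\cbdo

\section{Proof of Theorem \ref{main}}

We prove that, for large $n$, every digraph of order $n$ and size at most
$2n-4$ has a packing $\sigma$ with $\sigma^4={\rm id}$ and at most two fixed
points, and with at most one fixed point if the size is at most $2n-5$. Put
\[
 \varepsilon=10^{-11}\qquad\text{and}\qquad\gamma=\varepsilon/100,
\]
and let $\delta$ be given by Lemma~\ref{extension}. Suppose that $D$ is a
counterexample of large order $n$. Then no admissible permutation satisfies
the hypotheses of Lemma~\ref{extension}, either in $D$ or in its converse.

\begin{cl}\label{full}
Some vertex has out-degree or in-degree at least $(1-\varepsilon)n$.
\end{cl}
\prf
Suppose not. Let $Z$ be the set of vertices of degree at least $\delta n$, so
that $|Z|\leq4/\delta$. If some vertex has fewer than $\gamma n$
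non-neighbours, fix one such vertex $h$.

Let $P$ consist of the vertices which receive no arc from $Z$ and, if $h$
exists, lie in no digon. If $|P|\geq\gamma n$, then Lemma~\ref{extension}
applies with $W=\emptyset$ and $A_0=V(D)$. Hence $|P|<\gamma n$, and the same
holds in the converse. So all but $4\gamma n$ vertices lie outside $Z$ and
are of at least one of two kinds:
\begin{enumerate}
\item they have an in-neighbour and an out-neighbour in $Z$;
\item they are adjacent to $h$ and form a digon with a vertex outside $Z$.
\end{enumerate}

For $x\notin Z$, let $\omega(x)$ be the number of arcs between $x$ and $Z$
plus half the number of the other arcs at $x$. Then $\sum_x\omega(x)\leq2n$,
and $\omega(x)\geq2$ for both kinds. Hence at least $(1-20\gamma)n$ vertices
are of one of these kinds and have $\omega(x)=2$. The sum of $\omega$ over
the other vertices outside $Z$ is at most $40\gamma n$.

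Call $x\notin Z$ \emph{plain of type} $(a,b)$ if its only arcs are $ax$ and
$xb$, where $a,b\in Z$. An \emph{ear} is a digon which is a component of
$D-h$ and in which each vertex is joined to $h$ by exactly one arc. By the
preceding count, one of the following cases holds.

\medskip
\noindent\emph{Case 1. At least $10\gamma n$ vertices lie in ears.}
If $h$ has a non-neighbour $q$, take an ear $\{z,a\}$ and let
$\sigma=(h\ z)(a\ q)$. Otherwise, the number of arcs of $D-h$ plus the number
of digons at $h$ is at most $n-3$. So some component of $D-h$ is an oriented
tree in which no vertex forms a digon with $h$. If it is a single vertex $z$,
let $\sigma=(h\ z)$. If not, let $z$ be an end-vertex of this tree, with
neighbour $a$. By symmetry assume that $z\to a$. Choose $q\notin\{h,z,a\}$
with $h\nto q$ and $d(q)\leq5/\varepsilon$, and let $\sigma=(h\ z)(a\ q)$.

In each case $\sigma$ is admissible, and $z$ has no neighbour outside its
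domain $W$. Let $A_0=P$ be the union of the ears avoiding $W$. If $a,q$ are
present, one of them has bounded degree, and we let $H$ be its neighbourhood
outside $W$. Otherwise let $H=\emptyset$. Put the remaining vertices in
$A_1$. Since the ears in $A_0$ are components of $D-W$, all conditions of
Lemma~\ref{extension} hold, a contradiction.

\medskip
\noindent\emph{Case 2. All but $70\gamma n$ vertices are plain.}
Call a type \emph{popular} if it occurs at least $3|Z|$ times. Only $O(1)$
plain vertices have unpopular types. Since $70\gamma<\varepsilon$, the
popular types do not all share their first coordinate, nor their second.
Hence there are popular types $(a,b)$ and $(a',b')$ with $a\neq a'$ and
$b\neq b'$.

Suppose that $a\neq b$ and $a'\neq b'$. Transpose each $g\in Z$ with its own
plain vertex $p_g$, of type $(a,b)$ if $g\in\{a,b'\}$ and of type $(a',b')$
otherwise. The arcs $ap_g$ are mapped to $p_ag$ with $g\neq b$, and the arcs
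$a'p_g$ to $p_{a'}g$ with $g\neq b'$. These are non-arcs, so the involution
is admissible.

Otherwise $\{a,b\}\cap\{a',b'\}=\emptyset$. Place each $g\in Z$ in its own
$4$-cycle with three plain vertices, giving $g$ position $0$ if
$g\in\{a,b\}$ and position $2$ if not. Use type $(a,b)$ in position $1$ and
type $(a',b')$ in position $3$. This permutation is admissible by
Proposition~\ref{four}.

In both situations, every vertex outside the domain is neutral and none is
big. So Lemma~\ref{extension} applies, a contradiction.
\cbdo

\medskip
Passing to the converse if necessary, fix a vertex $u$ with
$d^+(u)\geq(1-\varepsilon)n$. There are fewer than $\gamma n$ sinks, since
otherwise Lemma~\ref{extension} would apply to the converse of $D$, with
$W=\emptyset$ and $P$ the set of sinks. Also,
\[
 \sum_{x\neq u}\bigl(d^+(x)-1\bigr)\leq\varepsilon n.
\]
Call a vertex \emph{light} if its out-degree is one. It follows that at most
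$3\varepsilon n$ vertices are not light, and that the non-light vertices
other than $u$ send at most $4\varepsilon n$ arcs in total.

Given an admissible permutation $\sigma$ of $W$, put $U=V(D)\setminus W$.
Call a light vertex of $U$ \emph{free} if its out-neighbour $w$ lies in $U$,
or if $w\in W$ and neither $\sigma(w)$ nor $\sigma^{-1}(w)$ has an
in-neighbour in $U$.

\begin{cl}\label{free}
No admissible permutation $\sigma$ of a set $W\ni u$ has all of the following
properties:
\begin{enumerate}
\item $N^+(\sigma^{\pm1}(u))\subseteq W$;
\item the number $m$ of free vertices is at least $10^{-8}n$;
\item at most $m/50$ arcs go from $W\setminus\{u\}$ to $U$ or from $U$ to a
fixed point of $\sigma$.
\end{enumerate}
\end{cl}
\prf
Given such a permutation, we verify the conditions of Lemma~\ref{extension}.
Let $H$ consist of the vertices of $U$ which are not light or are incident
with an arc counted in property~3. As $m\geq1000\varepsilon n$, we have
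$|H|\leq0.03m$. Let $A_0$ be the set of free vertices outside $H$. They are
neutral, and $|A_0|\geq0.97m$.

Colour the non-fixed vertices of $W$ with $1$ and $2$ so that $\sigma$
changes every colour. Put each remaining vertex of $U$ in $A_i$, where $i$ is
the colour of its out-neighbour. Two vertices of the same $A_i$ are
compatible, so condition~1 holds.

Let $P_0$ be obtained from $A_0$ by deleting the out-neighbours of the big
vertices of $D[U]$. Then
$|P_0|\geq|A_0|-4\varepsilon n-4/\delta\geq0.96m$. If at least $\gamma n$
vertices of $P_0$ have no in-neighbour in $U$, let $P$ consist of them.
Condition~3 is then satisfied by all $y\in P_0$.

Otherwise let $P=P_0$. At least $0.94m$ vertices of $P$ have a light
in-neighbour in $U$. Hence $A_0$ contains $0.9m$ vertices with pairwise
distinct out-neighbours. A big vertex is adjacent to at most
$4\varepsilon n+2$ of them, and the rest satisfy condition~3.
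\cbdo

\medskip
Suppose that $d^-(u)\geq0.999n$. Then $D-u$ has at most $0.002n$ arcs, and at
least $0.99n$ vertices are ordinary in the sense of Lemma~\ref{one}. For the
permutation given by that lemma, all but at most five of them are free. This
contradicts Claim~\ref{free}. Hence $d^-(u)<0.999n$.

For $a\neq u$, let $\mu(a)$ be the number of light in-neighbours of $a$. Then
\begin{equation}\label{mass}
 \sum_{a\neq u}\mu(a)\geq0.0009n.
\end{equation}
Choose $v\neq u$ with $\mu(v)$ maximum.

\begin{cl}\label{concentrated}
We have $\sum_{a\neq u,v}\mu(a)<10^{-6}n$.
\end{cl}
\prf
Suppose not, and call $a\neq u$ \emph{heavy} if $\mu(a)\geq10^{-7}n$.
Consider an admissible involution without fixed points on a set $W\ni u$ with
$|W|\leq4$, which has property~1 of Claim~\ref{free}. It also has
properties~2 and~3 if $W$ misses a heavy vertex, or if there is at most one
heavy vertex.

Taking a single transposition, we see that $D$ has no sink, and that no light
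vertex of $O=\{x\neq u:u\nto x\}$ sends an arc to $u$. Since
\begin{equation}\label{excess}
 \sum_{x\neq u}\bigl(d^+(x)-1\bigr)=|O|-s,
\end{equation}
at least $s$ vertices of $O$ are light.

Let $u,t,a,o$ be distinct, with $N^+(t)=\{a\}$ and $o\in O$. Then
$(u\ t)(a\ o)$ is admissible unless one of the three alternatives in (F2)
holds. If there is at most one heavy vertex, choose $o\in O$ light, with
out-neighbour $o'$. Then choose a light $t\notin\{o,o'\}$ with out-neighbour
$a\notin\{u,o,o'\}$. This gives a contradiction.

So there are two heavy vertices $v,v'$. Suppose that
$o\in O\setminus\{v,v'\}$ forms no digon with some $a\in\{v,v'\}$. We again
get a contradiction by choosing a light in-neighbour $t$ of $a$ outside
$N^+(a)\cup N^+(o)\cup\{o,v,v'\}$. Hence every vertex of
$O\setminus\{v,v'\}$ forms digons with both $v$ and $v'$.
By~\eqref{excess}, we have $s=2$, the vertices $v,v'$ are light and lie in
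$O$, any other vertex of $O$ has out-degree two, and all vertices outside
$O\cup\{u\}$ are light. As $v$ is light, $|O|\leq3$.

Let $t\neq v$ be a light in-neighbour of $v'$ of minimum in-degree, and put
\[
 \sigma_0=\begin{cases}
 (u\ o)(v\ v'),&\text{if }O=\{v,v',o\},\\
 (u\ t)(v\ v'),&\text{if }O=\{v,v'\}\text{ and }v,v'\text{ form no digon},\\
 (v\ v'\ u\ t),&\text{if }O=\{v,v'\}\text{ and }v\lr v'.
 \end{cases}
\]
In each case $\sigma_0$ is admissible and has property~1 of
Claim~\ref{free}. In the third case we may assume that $N^-(t)=\{u\}$.
Indeed, otherwise every light in-neighbour of $v'$ has a light in-neighbour
of its own. All but $O(1)$ of the latter are free, and $\sigma_0$ itself
contradicts Claim~\ref{free}.

Extend $\sigma_0$ by pairing the in-neighbours of $v'$ outside its domain,
all of which are light. Do not transpose the out-neighbour of $v$ with that
of $v'$. If a vertex has to be left over, choose it of bounded in-degree and
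different from these out-neighbours, and fix it. The resulting permutation is
admissible, and all but $O(1)$ light in-neighbours of $v$ are free. Only
$O(1)$ arcs are counted in property~3, so this contradicts
Claim~\ref{free}.
\cbdo

\medskip
By Claim~\ref{concentrated}, at most $2\cdot10^{-6}n$ arcs have their tail
different from $u$ and their head outside $\{u,v\}$. Together
with~\eqref{mass}, this shows that at least $0.0007n$ vertices are ordinary
in the sense of Lemma~\ref{two}. Take the permutation given by that lemma.
All but at most three ordinary vertices are free, and at most
$2\cdot10^{-6}n$ arcs are counted in property~3 of Claim~\ref{free}. This
contradicts that claim, and so the required packing $\sigma$ always exists.

It follows that $f(n)\geq2n-4$ for large $n$. Since $\sigma^4={\rm id}$, the
number of fixed points of $\sigma$ has the parity of $n$. So there is at most
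one fixed point if $n$ is odd or if the size is at most $2n-5$, and then the
digraph is completable by Proposition~\ref{criterion}.
Proposition~\ref{examples} and~\eqref{relation} supply the matching upper
bounds.
\cbdo

\begin{thebibliography}{99}

\bibitem{BW} A. Benhocine and A. P. Wojda, On self-complementation,
J. Graph Theory 9 (1985), 335--341.

\bibitem{BE} B. Bollob\'as and S. E. Eldridge, Packings of graphs and
applications to computational complexity, J. Combin. Theory Ser. B 25 (1978),
105--124.

\bibitem{BS} D. Burns and S. Schuster, Every $(p,p-2)$ graph is contained in
its complement, J. Graph Theory 1 (1977), 277--279.

\bibitem{DDSWY} X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang,
Self-complementary completions on six vertices, arXiv:2609.20231 (2026).

\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs,
Proc. London Math. Soc. (3) 2 (1952), 69--81.

\bibitem{GPWZ} A. G\"orlich, M. Pil\'sniak, M. Wo\'zniak and I. A. Zio{\l}o,
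Fixed-point-free embeddings of digraphs with small size, Discrete Math. 307
(2007), 1332--1340.

\bibitem{GZ} A. G\"orlich and A. \.Zak, On packable digraphs,
SIAM J. Discrete Math. 24 (2010), 552--557.

\bibitem{SS} N. Sauer and J. Spencer, Edge disjoint placement of graphs,
J. Combin. Theory Ser. B 25 (1978), 295--302.

\bibitem{WZ} A. P. Wojda and I. A. Zio{\l}o, Embedding digraphs of small size,
Discrete Math. 165/166 (1997).

\bibitem{W} M. Wo\'zniak, Packing of graphs, Dissertationes Math. 362 (1997).

\bibitem{Z} A. \.Zak, An asymptotic solution to the Erd\H{o}s four-edge
intersection problem, arXiv preprint, August 2026.

\end{thebibliography}

\end{document}
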